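\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[The Small Index Property for Models of PA]{The Small Index Property for Countable \\ Recursively Saturated Models of \\ Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\into{\longrightarrow}
\def\pa{{\sf PA}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ssy}{SSy}

\begin{document}

\begin{abstract}
If $\MM$ is a countable, recursively saturated model of Peano Arithmetic, then every subgroup of $\aut(\MM)$ of index less than $2^{\aleph_0}$ is open, and every homomorphism from $\aut(\MM)$ into a separable topological group is continuous.
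\end{abstract}

\maketitle

A countable structure has the {\it small index property} if each subgroup of its automorphism group of index less than $2^{\aleph_0}$ is open, that is, contains the pointwise stabilizer of a finite set. When this is so, the topology of the group can be read off from its multiplication. In 1991, Kaye, Kossak and Kotlarski \cite{kkk} studied the automorphism groups of countable, recursively saturated models of Peano Arithmetic as topological groups. The question

\begin{quote}
{\em Does every countable, recursively saturated model of \pa\ have the small index property}?
\end{quote}
has been outstanding since 1994, when Lascar settled a special case.

\bigskip

{\sc Theorem 1}: (Lascar \cite{la}) {\em Every countable, arithmetically saturated model of $\pa$ has the small index property.}

\bigskip

This theorem fixed the setting for much of the later work. From the abstract group $\aut(\MM)$, Kossak and Schmerl \cite{ks} recovered the standard system $\ssy(\MM)$, Nurkhaidarov \cite{n} recovered enough about $\Th(\MM)$ to distinguish four completions of \pa, and Schmerl \cite{sch} recovered the Turing degree of the jump of $\Th(\MM)$. All three results assume arithmetic saturation, and all three depend on Theorem~1.

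Lascar's proof uses generic tuples of automorphisms, in the manner of \cite{hhls}. These are built from existentially closed automorphisms of coded submodels, and arithmetic saturation is what supplies them. The same generics prove one half of the next theorem. The other half shows that without arithmetic saturation the group behaves quite differently.

\bigskip

{\sc Theorem 2}: (Kossak-Schmerl \cite{ks2}) {\em A countable, recursively saturated model $\MM$ of $\pa$ is arithmetically saturated iff $\aut(\MM)$ is not the union of a countable chain of proper subgroups.}

\bigskip

Lascar's method was recently extended to certain closed subgroups.

\bigskip

{\sc Theorem 3}: (Bahrami \cite{bah}) {\em If $I$ is a strong cut of a countable, recursively saturated model $\MM$ of $\pa$, then in the pointwise stabilizer $\aut(\MM)_{(I)}$ every subgroup of index less than $2^{\aleph_0}$ is open.}

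\bigskip

This stabilizer is all of $\aut(\MM)$ only when $I$ is the standard cut, and that is the case of Theorem~1. As far as we know, the question had not been answered for a single recursively saturated model that is not arithmetically saturated. Our main result answers it for all of them.

\bigskip

{\sc Theorem 4}: {\em Every countable, recursively saturated model of $\pa$ has the small index property.}

\bigskip

We prove a stronger statement. For a subset $W$ of a group, $W^m$ is the set of products of $m$ elements of $W$, and $W$ is {\it symmetric} if $W = W^{-1}$.

\bigskip

{\sc Theorem 5}: {\em Let $\MM$ be a countable, recursively saturated model of $\pa$, and let $W_0 \subseteq W_1 \subseteq \cdots$ be symmetric subsets of $\aut(\MM)$. If fewer than $2^{\aleph_0}$ sets of the form $gW_n$ cover $\aut(\MM)$, then some $W_n^{128}$ is a neighborhood of the identity.}

\bigskip

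In particular, $\aut(\MM)$ is a Steinhaus group in the sense of Rosendal and Solecki \cite{rs}. It therefore shares the following properties with the Polish groups that have ample generics (see \cite{kr}). Part (3) complements Theorem~2.

\bigskip

{\sc Corollary 6}: {\em Let $\MM$ be a countable, recursively saturated model of $\pa$.
\begin{itemize}
\item[(1)] Every homomorphism from $\aut(\MM)$ into a separable topological group is continuous.
\item[(2)] Every isomorphism from $\aut(\MM)$ onto a Polish group, such as the automorphism group of any countable structure, is a homeomorphism.
\item[(3)] If $\aut(\MM)$ is the union of subgroups $H_0 \leq H_1 \leq \cdots$, then some $H_n$ is open.
\end{itemize}}

\bigskip

No generic automorphisms occur in the proof. They are replaced by a factorization theorem. Throughout the paper, $\Gamma$ is the free group on two generators $p,q$, and $\gamma = pqp^{-1}q^{-1}$. If $i < n \leq \omega$, then $\gamma_i$ is the element of the direct power $\Gamma^n$ whose $i$-th coordinate is $\gamma$ and whose other coordinates are $1$. We give $\Gamma^\omega$ the product topology, with $\Gamma$ discrete.

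\bigskip

{\sc Theorem 7}: {\em Let $\MM$ be a countable, recursively saturated model of $\pa$. Every sequence in $\aut(\MM)$ that converges to the identity has a subsequence $h_0,h_1,h_2,\ldots$ for which there are continuous homomorphisms $\rho_1, \ldots, \rho_{16} : \Gamma^\omega \into \aut(\MM)$ such that, for all $i < \omega$,
$$h_i = \rho_1(\gamma_i)\rho_2(\gamma_i) \cdots \rho_{16}(\gamma_i).$$}

The standard facts that we need are collected in \S1. In \S2, which concerns arbitrary structures, we show that finitely many elements can be moved to prescribed conjugates over an elementary substructure in four steps, each made by commuting automorphisms. In \S3 we introduce a property of pairs of group actions that allows this construction to be repeated. It does the work of existential closedness, but it is recursively axiomatizable, and this is why recursive saturation suffices. Theorem~7 is proved in \S4, and Theorems~4 and~5 and Corollary~6 are derived from it in \S5. We finish in \S6 with an extension and two questions.

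\bigskip

{\bf \S1.\@ Some Background.} General references are \cite{kaye} and \cite{ksbook} for models of \pa\ and \cite{hodges} for model theory. The language of \pa\ is $\LL$. Script letters $\cA, \cB, \MM, \NN$ denote models of \pa, and German letters $\fA, \fB, \fC$ denote arbitrary structures; universes are $A,B,M,\ldots$. We use the usual coding in \pa: $\langle x_0, \ldots, x_n \rangle$ codes a tuple, $(x)_i$ is the $i$-th term of the sequence coded by $x$, and $x \in y$ means that $x$ belongs to the bounded set coded by $y$. {\it Definable} allows parameters unless we say otherwise.

If $G = \aut(\MM)$, then the pointwise stabilizers $G_{(F)}$ of finite sets $F \subseteq M$ form a neighborhood base at the identity. Maps are composed from right to left. An {\it action} of a group on a structure is always an action by automorphisms.

Free groups are orderable, so we fix a linear order of $\Gamma$ that is invariant under left multiplication. Reversing it if necessary, we have $1 < \gamma$. Interchanging $p$ and $q$ in each coordinate defines an automorphism of $\Gamma^n$, the {\it swap}, which sends every $\gamma_i$ to $\gamma_i^{-1}$.

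Our main use of recursive saturation is through chronic resplendence (see \cite[Chap.\@ 15]{kaye}).

\bigskip

{\sc Theorem 1.1}: (Barwise-Schlipf, Ressayre) {\em Suppose that $\MM$ is countable and recursively saturated and that $\bar a$ is a finite tuple from $M$. Let $\Sigma$ be a recursive set of sentences in a finite language extending $\LL(\bar a)$. If $\Sigma$ is consistent with $\Th(\MM,\bar a)$, then $(\MM,\bar a)$ can be expanded to a recursively saturated model of $\Sigma$.}

\bigskip

We use Craig's Interpolation Theorem and its consequence, Robinson's Theorem: if finitely many consistent theories extend the same complete theory by pairwise disjoint sets of new symbols, then their union is consistent. We also use the Ehrenfeucht-Mostowski construction, in the following form.

\bigskip

{\sc Lemma 1.2}: {\em Suppose that $D \subseteq B$ and that $e_0,e_1,\ldots$ is a sequence of finite tuples that is indiscernible over $D$ in $\fB$. Let $\fB^+$ be an expansion of $\fB$, and let $K$ be a group with a left-invariant linear order. Then there are a model $\fC^+$ of $\Th(\fB^+,d)_{d \in D}$, tuples $e'_h$ $(h \in K)$ from $\fC^+$, and an action of $K$ on $\fC^+$ such that$:$
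\begin{itemize}
\item[(1)] $g e'_h = e'_{gh}$ for all $g,h \in K;$
\item[(2)] if $h_0 < \cdots < h_n$, then $(e'_{h_0}, \ldots, e'_{h_n})$ and $(e_0, \ldots, e_n)$ have the same type over $D$ in the language of $\fB$.
\end{itemize}}

\bigskip

{\it Proof}. Add Skolem functions to $(\fB^+,d)_{d \in D}$. Ramsey's Theorem and compactness give, in an elementary extension, a sequence $(e'_h)_{h \in K}$ that satisfies (2) and is indiscernible in the Skolemized language. Take its Skolem hull. Left multiplications preserve the order of $K$, so they induce the required action. \qed

\bigskip

Note that this action fixes $D$ pointwise, since the elements of $D$ are named. The next proposition lists standard facts about coheirs (see \cite[Chap.\@ 12]{poizat}). The tuples in it may be countably infinite.

\bigskip

{\sc Proposition 1.3}: {\em Suppose that $\fA \preccurlyeq \fB$.
\begin{itemize}
\item[(1)] Each complete type over $A$ has a coheir, that is, an extension to a complete type over $B$ that is finitely satisfiable in $A$.
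\item[(2)] Suppose that $P$ is such a coheir and that, for each $t<\omega$, the tuple $v_t$ from $B$ realizes the restriction of $P$ to $A v_0 \cdots v_{t-1}$. Then $v_0,v_1,\ldots$ is indiscernible over $A$, and each $\tp(v_1 \cdots v_t/Av_0)$ is finitely satisfiable in $A$.
\item[(3)] If $\tp(u/Av)$ is finitely satisfiable in $A$, then any two finite tuples from $v$ that have the same type over $A$ have the same type over $Au$.
\end{itemize}}

\bigskip

Finally, we need K\"onig's Lemma as formalized in \pa, along with a consequence that is familiar from the MacDowell-Specker Theorem.

\bigskip

{\sc Lemma 1.4}: {\em Suppose that $r < \omega$ and that $T$ is a tree of $\NN$-coded sequences with values less than $r$. If $T$ is definable from $k$ and has members of every length in $N$, then $T$ has a branch $\beta : N \into r$ that is definable from $k$.}

\bigskip

{\it Proof}. Call a member of $T$ extendible if it has arbitrarily long extensions in $T$. By collection, there are extendible members of each length, and each has an extendible immediate successor. The lexicographically least extendible members of the various lengths therefore form a branch. \qed

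\bigskip

{\sc Corollary 1.5}: {\em For each $\NN$ and each $\LL$-formula $\varphi(x,v)$ there is an unbounded $C \subseteq N$, definable without parameters, such that for every $e \in N$ the truth value of $\varphi(x,e)$ is constant for all sufficiently large $x \in C$.}

\bigskip

{\it Proof}. Say that $x$ fits a binary sequence $\sigma$ if $\varphi(x,v) \leftrightarrow \sigma(v) = 1$ for all $v$ less than the length of $\sigma$. Apply Lemma~1.4 to the tree of those $\sigma$ that unboundedly many $x$ fit, getting a branch $\beta$. For $t \in N$, let $c_t$ be the least $x > t$ that fits the initial segment of $\beta$ of length $t$. Then $C = \{c_t : t \in N\}$ works. \qed

\bigskip

{\bf \S2.\@ Commuting Automorphisms.} Arithmetic plays no role in this section. Its goal is Theorem~2.3, in which the essential point is that the number of steps does not depend on $n$.

\bigskip

{\sc Definition 2.1}: Suppose that $\fB$ is a structure, $A \subseteq B$, $n < \omega$ and $\bar c, \bar d \in B^n$. We write $\bar c \sim_A \bar d$ if $\Gamma^n$ has an action on some elementary extension of $\fB$ that fixes $A$ pointwise and is such that $\gamma_i c_i = d_i$ for all $i < n$.

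\bigskip

Composing with the swap shows that $\sim_A$ is symmetric. By Robinson's Theorem, to prove that $\bar c \sim_A \bar d$ it is enough to find such an action on any model of $\Th(\fB, \bar c, \bar d, a)_{a \in A}$.

\bigskip

{\sc Lemma 2.2}: {\em Suppose that $\fB$ is a structure and $A \subseteq B$.
\begin{itemize}
\item[(1)] If $\bar c^{\,0}, \bar c^{\,1}, \ldots$ is a sequence of $n$-tuples that is indiscernible over $A$, then $\bar c^{\,0} \sim_A (c^1_0, c^2_1, \ldots, c^n_{n-1})$.
\item[(2)] Suppose that $\bar c, \bar d \in B^n$ and that, for each $i < n$, $c_i$ and $d_i$ are the first two terms of an infinite sequence that is indiscernible over $A \cup \{c_j,d_j : j < i\}$. Then $\bar c \sim_A \bar d$.
\end{itemize}}

\bigskip

{\it Proof}. (1): Order $\Gamma^n$ by comparing two elements at the last coordinate where they differ. This order is left-invariant, and $1 < \gamma_0 < \cdots < \gamma_{n-1}$. Apply Lemma~1.2 with $K = \Gamma^n$, $D = A$ and $\fB^+ = \fB$. Then $(e'_1, e'_{\gamma_0}, \ldots, e'_{\gamma_{n-1}})$ has the same type over $A$ as $(\bar c^{\,0}, \bar c^{\,1}, \ldots, \bar c^{\,n})$, and $\gamma_i$ sends the $i$-th entry of $e'_1$ to the $i$-th entry of $e'_{\gamma_i}$.

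\smallskip

(2): We use induction on the length of the tuples, length $0$ being trivial. Suppose that they have length $n+1$. By the inductive hypothesis, $\Gamma^n$ acts on an elementary extension of $\fB$, fixing $A$ pointwise, so that $\gamma_i c_i = d_i$ for $i < n$. Expand that extension to $\fB^+$ by naming all the automorphisms in this action. Let $D = A \cup \{c_j,d_j : j < n\}$, and apply Lemma~1.2, with $K = \Gamma$, to the sequence that begins with $c_n,d_n$.

The named functions of $\fC^+$ give an action of $\Gamma^n$ with the same first-order properties over $D$ as before. The new action of $\Gamma$ commutes with it, being an action on $\fC^+$. Thus $\Gamma^{n+1}$ acts on the reduct of $\fC^+$ to the language of $\fB$, fixing $A$ pointwise. In this action $\gamma_i c_i = d_i$ for $i < n$, and $\gamma_n e'_1 = e'_\gamma$. Since $(e'_1,e'_\gamma)$ and $(c_n,d_n)$ have the same type over $D$, it follows that $\bar c \sim_A \bar d$. \qed

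\bigskip

For $1 \leq n < \omega$, let $\Lambda_n$ be the free product of four copies of $\Gamma^n$, and let $\iota_1, \ldots, \iota_4 : \Gamma^n \into \Lambda_n$ be the four inclusions. If $i < n$, let
$$\lambda_{n,i} = \iota_4(\gamma_i)\,\iota_3(\gamma_i)\,\iota_2(\gamma_i)\,\iota_1(\gamma_i),$$
and if $i \geq n$, let $\lambda_{n,i} = 1$.

\bigskip

{\sc Theorem 2.3}: {\em Suppose that $\fA \preccurlyeq \fB$, $\bar c, \bar d \in B^n$, and $\tp(c_i/A) = \tp(d_i/A)$ for each $i < n$. Then $\Lambda_n$ has an action on some elementary extension of $\fB$ that fixes $A$ pointwise and is such that $\lambda_{n,i}c_i = d_i$ for all $i < n$.}

\bigskip

{\it Proof}. We may assume that $\fB$ is as saturated as we need. For each $i < n$, take a coheir of $\tp(c_i/A)$, and choose $e_{i,0}, e_{i,1}, \ldots$ so that $e_{i,m}$ realizes its restriction to $A \cup \{c_i,d_i,e_{i,0}, \ldots, e_{i,m-1}\}$. By Proposition~1.3(2), both of the sequences
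\begin{equation}
c_i, e_{i,0}, e_{i,1}, \ldots \qquad \mbox{and} \qquad d_i, e_{i,0}, e_{i,1}, \ldots \tag{$*$}
\end{equation}
are indiscernible over $A$.

Let $u$ be a tuple listing all the $c_i$, $d_i$ and $e_{i,m}$. Take a coheir of $\tp(u/A)$, and let $v_0,v_1,\ldots$ be as in Proposition~1.3(2). By compactness, we can reverse this sequence: there is a sequence $u = u^0, u^1, u^2, \ldots$, indiscernible over $A$, such that each $(u^t, \ldots, u^0)$ has the same type over $A$ as $(v_0, \ldots, v_t)$. Then each $\tp(u^0 \cdots u^t/Au^{t+1})$ is finitely satisfiable in $A$.

Let $c'_i$, $d'_i$, $e'_i$ be the entries of $u^{i+1}$ that correspond to the entries $c_i$, $d_i$, $e_{i,0}$ of $u$. By Lemma~2.2(1), $\bar c \sim_A \bar c'$ and $\bar d \sim_A \bar d'$. The copies in $u^{i+1}$ of the two sequences $(*)$ are indiscernible over $A$. By Proposition~1.3(3), they are indiscernible over $Au^0 \cdots u^i$, and this set contains $c'_j,d'_j,e'_j$ for all $j < i$. So Lemma~2.2(2) gives $\bar c' \sim_A \bar e'$ and $\bar d' \sim_A \bar e'$. Altogether,
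$$\bar c \ \sim_A \ \bar c' \ \sim_A \ \bar e' \ \sim_A \ \bar d' \ \sim_A \ \bar d.$$
By Robinson's Theorem, applied over the elementary diagram of $\fB$, the four actions of $\Gamma^n$ that witness this can be taken on a single elementary extension. Together they are the required action of $\Lambda_n$. \qed

\bigskip

The first paragraph of this proof is the familiar argument that elements with the same type over a model have Lascar distance at most $2$.

\bigskip

{\bf \S3.\@ Prepared Systems.} Let $\Delta = \prod_{1 \leq s < \omega} \Lambda_s$, with the product of the discrete topologies, and let $\Delta_n = \Lambda_1 \times \cdots \times \Lambda_n$. In particular, $\Delta_0$ is trivial. By means of the projections, an action of $\Delta_n$ is also regarded as an action of $\Delta_{n+1}$ and of $\Delta$. For $i < \omega$, let
$$\delta_i = (\lambda_{1,i}, \lambda_{2,i}, \lambda_{3,i}, \ldots) \in \Delta.$$

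An {\it $n$-system} is a triple $(\NN,\xi,\eta)$ in which $\xi,\eta : \Delta_n \into \aut(\NN)$ are homomorphisms. No relation between $\xi$ and $\eta$ is required. The {\it quotients} of the system are the automorphisms
$$w_i = \eta(\delta_i)^{-1}\xi(\delta_i).$$
Note that $w_i$ is the identity if $i \geq n$. An $n$-system $(\NN',\xi',\eta')$ {\it extends} $(\NN,\xi,\eta)$ if $\NN \preccurlyeq \NN'$ and the actions $\xi',\eta'$ restrict to $\xi,\eta$.

The group $\Delta_n$ is finitely presented. Fix a finite symmetric set of generators for it. Let $\LL_\xi$ be $\LL$ together with a function symbol for $\xi(\delta)$ for each generator $\delta$, and define $\LL_\eta$ similarly, so that $\LL_\xi \cap \LL_\eta = \LL$. The $n$-systems are then the models of a recursive theory in the finite language $\LL_\xi \cup \LL_\eta$.

The definitions that follow have this purpose. We will want to modify a system, without disturbing it on an elementary substructure, so that each $w_i$ sends a given element $b$ to a given element $b_i$. Theorem~2.3 will do this if there are elements $c_i$ such that $c_i$ looks like $\xi(\delta_i)b$ in $\LL_\xi$ and looks like $\eta(\delta_i)b_i$ in $\LL_\eta$. A system will be called prepared if such $c_i$ can be found whenever they are not ruled out by a definable coloring of a specific kind. That chromatic numbers control the behavior of automorphisms of models of \pa\ is an idea found in Schmerl's paper \cite{sch2}.

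Let $R(x,\bar y,v)$ be an $\LL$-formula, where $\bar y = (y_0, \ldots, y_n)$. For $k \in N$, let $H_R(k)$ be the set of all tuples
$$\big(\langle u,x \rangle, \langle u_0,y_0 \rangle, \ldots, \langle u_n,y_n \rangle\big)$$
such that, for some $v$, both $\langle u,u_0, \ldots, u_n,v \rangle \in k$ and $R(x,\bar y,v)$ hold in $\NN$. We think of $H_R(k)$ as a hypergraph on $N$. A function $\chi : D \into r$, where $D \subseteq N$ and $r < \omega$, is a {\it proper coloring} if it is not constant on any tuple in $H_R(k)$ whose entries all lie in $D$. We say that $H_R(k)$ is {\it locally $r$-colorable} if for each $t \in N$ there is a coded proper coloring $\chi : [0,t) \into r$. For fixed $R$ and $r$, this is expressed by an $\LL$-formula in $k$.

\bigskip

{\sc Definition 3.1}: Suppose that $(\NN,\xi,\eta)$ is an $n$-system, $e \in N$ and $r < \omega$. Then $R(x,\bar y,e)$ is {\it $r$-blocked} if there are $a,k \in N$ such that:
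\begin{itemize}
\item[(1)] $w_i k = k$ for all $i \leq n$;
\item[(2)] $\langle a, w_0a, \ldots, w_na, e \rangle \in k$;
\item[(3)] $H_R(k)$ is locally $r$-colorable.
\end{itemize}

\bigskip

{\sc Lemma 3.2}: {\em Suppose that $R(x,\bar y,e)$ is $r$-blocked in the $n$-system $(\cA,\xi,\eta)$. If $\cA \preccurlyeq \MM$ and $f_0, \ldots, f_n \in \aut(\MM)$ extend the quotients $w_0, \ldots, w_n$, then $\MM \models \neg R(b,f_0b, \ldots, f_nb,e)$ for every $b \in M$.}

\bigskip

{\it Proof}. Let $a,k \in A$ be as in Definition~3.1. By elementarity, $H_R(k)$ is locally $r$-colorable in $\MM$. Lemma~1.4 gives a proper coloring $\chi : M \into r$ that is definable from $k$. Each $f_i$ fixes $k$ and all standard numbers, so
$$\chi(\langle w_ia, f_ib \rangle) = \chi(f_i\langle a,b \rangle) = \chi(\langle a,b \rangle).$$
Hence $\big(\langle a,b \rangle, \langle w_0a,f_0b \rangle, \ldots, \langle w_na,f_nb \rangle\big) \notin H_R(k)$. In view of (2) of Definition~3.1, $R(b,f_0b, \ldots, f_nb,e)$ must fail. \qed

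\bigskip

{\sc Definition 3.3}: An $n$-system $(\NN,\xi,\eta)$ is {\it prepared} if the following holds. Whenever $R(x,\bar y,v)$ is an $\LL$-formula, $m < \omega$, $\varphi_j(z,v)$ $(j<m)$ are $\LL_\xi$-formulas, $\psi_j(z,v)$ $(j < m)$ are $\LL_\eta$-formulas, and $e \in N$, then at least one of (a) and (b) is true.
\begin{itemize}
\item[(a)] There are $b, b_0, \ldots, b_n, c_0, \ldots, c_n \in N$ such that $R(b,\bar b,e)$ and, for all $i \leq n$ and $j < m$,
$$\varphi_j(c_i,e) \leftrightarrow \varphi_j(\xi(\delta_i)b,e) \quad \mbox{and} \quad \psi_j(c_i,e) \leftrightarrow \psi_j(\eta(\delta_i)b_i,e).$$
\item[(b)] $R(x,\bar y,e)$ is $r$-blocked, where $r = 2^{(n+1)4^m}$.
\end{itemize}

\bigskip

Because $r$ is given explicitly, each choice of formulas in Definition~3.3 yields a single sentence. Thus {\em the prepared $n$-systems are the models of a recursive theory.} The next two lemmas show that every $n$-system has a prepared extension.

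An $n$-system is {\it interpolative} if whenever $X \subseteq N$ is $\LL_\xi$-definable, $Y \subseteq N$ is $\LL_\eta$-definable and $X \cap Y = \varnothing$, then some $\LL$-definable set {\it separates} them, that is, includes $X$ and is disjoint from $Y$. This is the one-variable case of a notion due to Kruckman, Tran and Walsberg, and Step~2 of the next proof is a case of their \cite[Theorem~2.7(3)]{ktw}. A {\it fixed point} of a system is an element fixed by every $\xi(\delta)$ and every $\eta(\delta)$.

\bigskip

{\sc Lemma 3.4}: {\em Every $n$-system has an interpolative extension whose set of fixed points is unbounded.}

\bigskip

{\it Proof}. Let $(\NN,\xi,\eta)$ be given. We keep the same notation for each of the successive extensions.

\smallskip

{\it Step 1}. We first make the fixed points unbounded, using the standard construction of MacDowell-Specker and Gaifman. Let $\Phi(x)$ consist of all formulas $x > e$ and $\varphi(x,e) \leftrightarrow \varphi(x,ge)$, where $e \in N$, $g \in \aut(\NN)$ and $\varphi$ is an $\LL$-formula. Consider a finite subset of $\Phi(x)$. By coding a standard index into $e$, we may assume that only one $\varphi$ occurs in it. Let $C$ be as in Corollary~1.5. The eventual truth value of $\varphi(x,e)$ on $C$ depends only on the type of $e$. Therefore all sufficiently large members of $C$ satisfy the finite subset.

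Let $c$ realize $\Phi(x)$ in an elementary extension. The elements of the model generated by $N \cup \{c\}$ have the form $t(c,e)$, where $t$ is a Skolem term and $e \in N$. The rule $g\,t(c,e) = t(c,ge)$ extends the action of $\aut(\NN)$ to this model, and it fixes $c$. So the system has an extension with a fixed point greater than all of $N$. Repeat this $\omega$ times and take the union.

\smallskip

{\it Step 2}. Suppose that $X$ is $\LL_\xi$-definable, that $Y$ is $\LL_\eta$-definable, and that no $\LL$-definable set separates them. Let $c$ be a new constant. Add ``$c \in X$'' to the elementary diagram of $(\NN,\xi)$, and add ``$c \in Y$'' to the elementary diagram of $(\NN,\eta)$. The union of these two theories is consistent, for otherwise a Craig interpolant would define a separating set. So there is an extension, elementary for $\LL_\xi$ and elementary for $\LL_\eta$, in which $X$ and $Y$ meet.

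Extensions of this kind are closed under unions of chains. Also, a pair of definable sets that meet, or that are separated, remain so in any such extension. Treat all pairs $X,Y$ in turn, and repeat the whole process $\omega$ times. The union is interpolative.

\smallskip

{\it Step 3}. We check that the fixed points of this union are still unbounded. Let $t \in N$. Let $X$ be the set of elements greater than $t$ that are fixed by the action $\xi$, and let $Y$ be the corresponding set for $\eta$. Since $\Delta_n$ is finitely generated, $X$ is $\LL_\xi$-definable and $Y$ is $\LL_\eta$-definable. Both are unbounded, by Step~1 and the elementarity in Step~2.

If $X$ and $Y$ are disjoint, then they are separated by some $\varphi(x,e)$, where $\varphi$ is an $\LL$-formula. Let $C$ be as in Corollary~1.5. If $x \in X$, then the least member of $C$ above $x$ is definable from $x$, so it too is in $X$. Hence $X \cap C$ is unbounded, and likewise so is $Y \cap C$. This contradicts the choice of $C$. So there is a fixed point greater than $t$. \qed

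\bigskip

The formulas that separate sets in an interpolative system may have unbounded complexity, which is why we cannot apply Theorem~1.1 to interpolativity itself. In the next proof, a fixed point is used to absorb these formulas into the single parameter $k$.

\bigskip

{\sc Lemma 3.5}: {\em If an $n$-system is interpolative and its set of fixed points is unbounded, then it is prepared.}

\bigskip

{\it Proof}. Let $R$, $m$, $\varphi_j$, $\psi_j$, $e$ and $r$ be as in Definition~3.3, and suppose that (a) fails. The formulas $\varphi_j(z,e)$ partition $N$ into at most $2^m$ sets, which we call $\varphi$-cells. Define $\psi$-cells similarly. There are at most $4^m$ pairs consisting of a $\varphi$-cell and a $\psi$-cell disjoint from it. Choose an $\LL$-definable separating set for each such pair.

There are an element $d \in N$ and a function $\zeta : N^2 \into 2^{4^m}$, $\LL$-definable without parameters, such that $\zeta(z,d)$ records to which of the chosen sets $z$ belongs. Thus, if $\zeta(z,d) = \zeta(z',d)$, then the $\varphi$-cell of $z$ meets the $\psi$-cell of $z'$. Since (a) fails, whenever $R(b,\bar b,e)$ holds there is $i \leq n$ such that
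$$\zeta(\xi(\delta_i)b,d) \neq \zeta(\eta(\delta_i)b_i,d).$$
The values of $\zeta$ are standard, so $\zeta(gz,d) = \zeta(z,g^{-1}d)$ for every automorphism $g$. The inequality can therefore be rewritten as
\begin{equation}
\zeta(b,\xi(\delta_i)^{-1}d) \neq \zeta(b_i,\eta(\delta_i)^{-1}d). \tag{$**$}
\end{equation}

Let $a = \langle \xi(\delta_0)^{-1}d, \ldots, \xi(\delta_n)^{-1}d \rangle$. Then $(a)_i = \xi(\delta_i)^{-1}d$ and $(w_ia)_i = \eta(\delta_i)^{-1}d$. Define $\chi : N \into r$ by letting $\chi(\langle u,z \rangle)$ be the number whose digits in base $2^{4^m}$ are
$$\zeta(z,(u)_0), \ \ldots, \ \zeta(z,(u)_n).$$
(Elements that do not code pairs get the value $0$.) This function is $\LL$-definable without parameters, and $(**)$ implies that $\chi(\langle a,b \rangle) \neq \chi(\langle w_ia,b_i \rangle)$. So the tuple $(a,w_0a, \ldots, w_na,e)$ satisfies the following parameter-free $\LL$-formula $\theta(u,u_0, \ldots, u_n,v)$:
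$$\forall x \, \forall \bar y \, \Big[R(x,\bar y,v) \rightarrow \bigvee_{i \leq n} \chi(\langle u,x \rangle) \neq \chi(\langle u_i,y_i \rangle)\Big].$$

Take a fixed point $t > \langle a,w_0a, \ldots, w_na,e \rangle$. Let $k$ be the least code of the set of all $\langle u,u_0, \ldots, u_n,v \rangle < t$ that satisfy $\theta$. Being definable from $t$, the element $k$ is a fixed point. So (1) and (2) of Definition~3.1 hold. By the definition of $\theta$, the function $\chi$ is a proper coloring of $H_R(k)$. Its restrictions to bounded intervals are coded, so (3) holds as well. Hence $R(x,\bar y,e)$ is $r$-blocked. \qed

\bigskip

{\bf \S4.\@ The Proof of Theorem 7.} In this section, $\MM$ is a fixed countable, recursively saturated model and $G = \aut(\MM)$. An $n$-system $(\MM,\xi,\eta)$ is {\it good} if it is prepared and recursively saturated. The unique $0$-system on $\MM$ trivially satisfies the hypotheses of Lemma~3.5, so it is good.

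The next lemma says that the quotients of a good system can be redirected in any way that respects their values at one particular element.

\bigskip

{\sc Lemma 4.1}: {\em Suppose that $(\MM,\xi,\eta)$ is a good $n$-system with quotients $w_i$, and that $F \subseteq M$ is finite. Then there is $a \in M$ with the following property. Whenever $b \in M$ and $f_0, \ldots, f_n \in G$ are such that $f_ia = w_ia$ for all $i \leq n$, there is a good $(n+1)$-system $(\MM,\xi',\eta')$, with quotients $w'_i$, such that$:$
\begin{itemize}
\item[(1)] $\xi'(\delta)x = \xi(\delta)x$ and $\eta'(\delta)x = \eta(\delta)x$ for all $\delta \in \Delta$ and $x \in F;$
\item[(2)] $w'_ib = f_ib$ for all $i \leq n$.
\end{itemize}}

\bigskip

{\it Proof}. Let $\theta_j(z,v_0, \ldots, v_j)$, for $j < \omega$, be a recursive list in which, up to dummy variables, every $(\LL_\xi \cup \LL_\eta)$-formula appears. Consider the recursive type that says that $(x)_0$ is a given code of $F$ and that, for each $j$,
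$$\exists z\, \theta_j(z,(x)_0, \ldots, (x)_j) \rightarrow \theta_j((x)_{j+1},(x)_0, \ldots, (x)_j).$$
It is finitely satisfiable because finite sequences are coded. Let $a$ realize it. By the Tarski-Vaught test, $A = \{(a)_j : j < \omega\}$ is the universe of an elementary substructure $(\cA,\xi,\eta)$ of $(\MM,\xi,\eta)$. In particular, $F \subseteq A$, the set $A$ is invariant under both actions, and $(\cA,\xi,\eta)$ is prepared.

Now let $b$ and $f_0, \ldots, f_n$ be given. Since $f_ia = w_ia$, the automorphisms $f_i$ and $w_i$ agree on $A$. We will first obtain the new system on an elementary extension of $\MM$, and then transfer it to $\MM$.

\smallskip

Let $P(x,\bar y)$ be the $\LL$-type of $(b,f_0b, \ldots, f_nb)$ over $A$. Let $Q(x,\bar y,\bar z)$ consist of $P(x,\bar y)$ together with all formulas
$$\varphi(z_i) \leftrightarrow \varphi(\xi(\delta_i)x) \qquad \mbox{and} \qquad \psi(z_i) \leftrightarrow \psi(\eta(\delta_i)y_i),$$
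where $i \leq n$, $\varphi$ is an $\LL_\xi(A)$-formula and $\psi$ is an $\LL_\eta(A)$-formula. We claim that $Q$ is finitely satisfiable in $(\cA,\xi,\eta)$. Given a finite subset of $Q$, code its parameters by a single $e \in A$, and let $R(x,\bar y,e)$ be the conjunction of its members that belong to $P$. Since $\MM \models R(b,f_0b, \ldots, f_nb,e)$, Lemma~3.2 shows that $R(x,\bar y,e)$ is not $r$-blocked in $(\cA,\xi,\eta)$ for any $r$. So alternative (a) of Definition~3.3 holds, which proves the claim.

Let $(\cB,\hat\xi,\hat\eta)$ be an $\aleph_1$-saturated elementary extension of $(\cA,\xi,\eta)$, and let $(b^*,\bar b^*,\bar c)$ realize $Q$ in it. The map that fixes $A$, sends $b$ to $b^*$ and sends each $f_ib$ to $b_i^*$ is $\LL$-elementary, so it extends to an elementary embedding of $\MM$ into $\cB$. We may therefore assume that $\MM \preccurlyeq \cB$, $b^* = b$ and $b^*_i = f_ib$. The actions $\hat\xi,\hat\eta$ agree with $\xi,\eta$ on $A$, although they need not do so on the rest of $M$.

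In the structure $(\cB,\hat\xi)$, the elements $\hat\xi(\delta_i)b$ and $c_i$ have the same type over $A$. Apply Theorem~2.3 to the $\LL_\xi$-structures $(\cA,\xi) \preccurlyeq (\cB,\hat\xi)$. We get an action of $\Lambda_{n+1}$ on an elementary extension of $(\cB,\hat\xi)$ that fixes $A$ pointwise and in which $\lambda_{n+1,i}$ sends $\hat\xi(\delta_i)b$ to $c_i$ for each $i \leq n$. As it is an action by $\LL_\xi$-automorphisms, it commutes with the action of $\Delta_n$. The two combine into an action $\xi^*$ of $\Delta_{n+1} = \Delta_n \times \Lambda_{n+1}$ that agrees with $\xi$ on $A$ and satisfies
$$\xi^*(\delta_i)b = c_i \qquad (i \leq n).$$
The same argument, applied to $(\cB,\hat\eta)$, gives an action $\eta^*$ of $\Delta_{n+1}$ on an elementary extension of $\cB$ that agrees with $\eta$ on $A$ and satisfies
$$\eta^*(\delta_i)f_ib = c_i \qquad (i \leq n).$$

By Robinson's Theorem, applied over the elementary diagram of $\cB$, we may take $\xi^*$ and $\eta^*$ to act on the same $\NN \succcurlyeq \cB$. The quotients of the $(n+1)$-system $(\NN,\xi^*,\eta^*)$ then satisfy $w^*_ib = f_ib$ for $i \leq n$. By Lemmas~3.4 and~3.5, after passing to an extension we may also assume that this system is prepared.

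\smallskip

Let $\Sigma$ consist of the axioms saying that $\xi',\eta'$ form a prepared $(n+1)$-system, the sentences $w'_ib = f_ib$ for $i \leq n$, and the sentences
$$\xi'(\delta)\big((a)_j\big) = \big(\xi(\delta)a\big)_j \qquad \mbox{and} \qquad \eta'(\delta)\big((a)_j\big) = \big(\eta(\delta)a\big)_j$$
for all $j < \omega$ and all generators $\delta$ of $\Delta_{n+1}$. Here $a$, $b$, $f_ib$, $\xi(\delta)a$ and $\eta(\delta)a$ are parameters from $M$, and there are only finitely many of them. The last group of sentences just says that the generators act on $A$ as they did before.

The set $\Sigma$ is recursive and is true in $(\NN,\xi^*,\eta^*)$, and $\MM \preccurlyeq \NN$. By Theorem~1.1, there is a recursively saturated model $(\MM,\xi',\eta')$ of $\Sigma$. This is a good system that satisfies (2). Since $A$ is invariant, the agreement on $A$ passes from the generators to all of $\Delta$, and (1) follows. \qed

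\bigskip

An element $a$ as in Lemma~4.1 will be called an {\it anchor} for the system and the set $F$.

We now prove Theorem~7. The lemma gives no control over the new quotients at the next anchor, so a single sequence of systems cannot be made to follow prescribed automorphisms. We therefore build two sequences, each of which in turn catches up with the other. This is the same device that writes any element of a Polish group as the quotient of two members of a given comeager set.

Suppose that $g_0,g_1,\ldots$ converges to the identity in $G$. Let $F_0 \subseteq F_1 \subseteq \cdots$ be finite sets whose union is $M$. By recursion, we construct a subsequence $h_0,h_1,\ldots$ and good $n$-systems ${\bf S}_n$ and ${\bf T}_n$ on $\MM$. We write $u_{n,i}$ for the quotients of ${\bf S}_n$ and $v_{n,i}$ for those of ${\bf T}_n$. As soon as ${\bf S}_n$ is defined we choose an anchor $a_n$ for it and $F_n$, and as soon as ${\bf T}_n$ is defined we choose an anchor $b_n$ for it and $F_n$. There are two requirements.

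\begin{itemize}
\item[(i)] The actions of ${\bf S}_{n+1}$ agree on $F_n$ with those of ${\bf S}_n$, and the actions of ${\bf T}_{n+1}$ agree on $F_n$ with those of ${\bf T}_n$.
\item[(ii)] If $i < n$, then $v_{n,i}$ and $h_iu_{n,i}$ agree on $F_n \cup \{a_n\}$.
\end{itemize}

Let ${\bf S}_0$ and ${\bf T}_0$ both be the $0$-system on $\MM$. Suppose that we have ${\bf S}_n$, ${\bf T}_n$ and $h_0, \ldots, h_{n-1}$. Let $h_n$ be a term of the given sequence, later than those already used, that fixes $a_n$. Both $u_{n,n}$ and $v_{n,n}$ are the identity, so this choice and (ii) give
$$h_i^{-1}v_{n,i}\,a_n = u_{n,i}\,a_n \qquad (i \leq n).$$
Apply Lemma~4.1 to ${\bf S}_n$, with $f_i = h_i^{-1}v_{n,i}$ and $b = b_n$, and call the resulting system ${\bf S}_{n+1}$. Then
$$h_iu_{n+1,i}\,b_n = v_{n,i}\,b_n \qquad (i \leq n).$$
So we can apply Lemma~4.1 to ${\bf T}_n$, with $f_i = h_iu_{n+1,i}$ and with $b$ coding a tuple that lists $F_{n+1} \cup \{a_{n+1}\}$. Call the resulting system ${\bf T}_{n+1}$. Then (i) holds for $n$ and (ii) holds for $n+1$, and the recursion is complete.

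Write ${\bf S}_n = (\MM,\xi_n,\eta_n)$. By (i), if $\delta \in \Delta$ and $x \in F_n$, then $\xi_m(\delta)x$ is the same for all $m \geq n$. Let $\xi(\delta)x$ be this eventual value. Each $\xi(\delta)$ is an embedding of $\MM$ into itself, $\xi(1)$ is the identity, and $\xi(\delta\delta') = \xi(\delta)\xi(\delta')$. So $\xi : \Delta \into G$ is a homomorphism. It is continuous, because it maps the kernel of the projection $\Delta \into \Delta_n$ into $G_{(F_n)}$. In the same way, the $\eta_n$ have a limit $\eta$, and the two actions of the ${\bf T}_n$ have limits $\xi'$ and $\eta'$. Passing to the limit in (ii), we get
$$\eta'(\delta_i)^{-1}\xi'(\delta_i) = h_i\,\eta(\delta_i)^{-1}\xi(\delta_i),$$
and therefore, for every $i < \omega$,
$$h_i = \eta'(\delta_i^{-1})\,\xi'(\delta_i)\,\xi(\delta_i^{-1})\,\eta(\delta_i).$$

It remains to factor $\delta_i$ and $\delta_i^{-1}$. For $1 \leq t \leq 4$, let $\pi_t : \Gamma^\omega \into \Delta$ be the continuous homomorphism whose $s$-th coordinate is the projection $\Gamma^\omega \into \Gamma^s$ followed by $\iota_t : \Gamma^s \into \Lambda_s$. Let $\pi'_t$ be the swap followed by $\pi_t$. Then
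\begin{align*}
\delta_i &= \pi_4(\gamma_i)\pi_3(\gamma_i)\pi_2(\gamma_i)\pi_1(\gamma_i), \\
\delta_i^{-1} &= \pi'_1(\gamma_i)\pi'_2(\gamma_i)\pi'_3(\gamma_i)\pi'_4(\gamma_i).
\end{align*}
Substituting these into the expression for $h_i$ gives the sixteen homomorphisms of Theorem~7. \qed

\bigskip

{\bf \S5.\@ The Proofs of Theorems 4 and 5.} The rest of the argument is group theory. The next lemma adapts the technique of almost disjoint sets and commutators that Dixon, Neumann and Thomas \cite{dnt} used for symmetric groups and that Rosendal and Solecki \cite{rs} used to prove the Steinhaus property.

\bigskip

{\sc Lemma 5.1}: {\em Suppose that $W_0 \subseteq W_1 \subseteq \cdots$ are symmetric subsets of a group $G$, and that fewer than $2^{\aleph_0}$ sets of the form $gW_n$ cover $G$. If $\rho : \Gamma^\omega \into G$ is a homomorphism, then $\rho(\gamma_i) \in W_i^8$ for all but finitely many $i$.}

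\bigskip

{\it Proof}. The support of $x \in \Gamma^\omega$ is $\{j : x(j) \neq 1\}$. Let $S \subseteq \omega$ be infinite and let $t \in \{p,q\}$. Say that $i \in S$ is {\it $t$-good for $S$} if there is $x \in \Gamma^\omega$ such that $x(i) = t$, the support of $x$ is included in $\{j \in S : j \geq i\}$, and $\rho(x) \in W_i^2$.

\smallskip

{\sf Claim}: {\em All but finitely many $i \in S$ are $t$-good for $S$.}

\smallskip

Suppose that the set $S'$ of exceptions is infinite. For $X \subseteq S'$, let $t_X \in \Gamma^\omega$ have the value $t$ on $X$ and the value $1$ elsewhere. There are $2^{\aleph_0}$ sets $X$, so some $gW_n$ contains $\rho(t_X)$ for infinitely many $X$. Among these are two distinct sets $X,Y$ that agree below $n$. Let $i \geq n$ be the least number at which they differ, and suppose that $i \in Y$. Then $\rho(t_X^{-1}t_Y) \in W_n^2 \subseteq W_i^2$, so $t_X^{-1}t_Y$ shows that $i$ is $t$-good for $S$. But $i \in S'$, and this contradiction proves the claim.

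\smallskip

Now suppose that $E = \{i : \rho(\gamma_i) \notin W_i^8\}$ is infinite. Label the nodes of the tree $2^{<\omega}$ with distinct members of $E$, so that labels increase along branches. For each branch $\beta$, let $S_\beta$ be the set of labels on it. By the claim, there is $n_\beta < \omega$ such that each node of $\beta$ of length at least $n_\beta$ has a label that is both $p$-good and $q$-good for $S_\beta$.

As there are uncountably many branches, there are distinct branches $\beta,\beta'$ such that $n_\beta = n_{\beta'}$ and they have the same node of that length. Let $i$ be the label of their last common node. Let $x$ witness that $i$ is $p$-good for $S_\beta$, and let $y$ witness that $i$ is $q$-good for $S_{\beta'}$. The supports of $x$ and $y$ have only $i$ in common, so $xyx^{-1}y^{-1} = \gamma_i$. Hence $\rho(\gamma_i) \in W_i^8$, although $i \in E$. \qed

\bigskip

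We can now prove Theorem~5. Let $G = \aut(\MM)$, and let $F_0 \subseteq F_1 \subseteq \cdots$ be finite sets whose union is $M$. If no $W_n^{128}$ is a neighborhood of the identity, then for each $n$ there is $g_n \in G_{(F_n)} \backslash W_n^{128}$. These $g_n$ converge to the identity. Let $h_0,h_1,\ldots$ and $\rho_1, \ldots, \rho_{16}$ be as in Theorem~7. Each $h_i$ is $g_n$ for some $n \geq i$, so $h_i \notin W_i^{128}$. On the other hand, Lemma~5.1 shows that, for all sufficiently large $i$, each of the sixteen factors $\rho_j(\gamma_i)$ of $h_i$ lies in $W_i^8$. This contradiction proves Theorem~5. \qed

\bigskip

For Theorem~4, let $H \leq G$ have index less than $2^{\aleph_0}$, and apply Theorem~5 with $W_n = H$ for all $n$. Then $H$ is a neighborhood of the identity, so it is open. \qed

\bigskip

Lastly, we prove Corollary~6. Part (3) is the case $W_n = H_n$ of Theorem~5. For (1) we follow \cite[Prop.\@ 2]{rs}. Let $\pi : G \into K$ be a homomorphism into a separable group, and let $V$ be a neighborhood of the identity of $K$. Choose a symmetric open neighborhood $U$ of the identity such that $U^{256} \subseteq V$, and let $W = \pi^{-1}[U^2]$. Countably many left translates of $U$ cover $K$. If one of them contains $\pi(g)$, then its preimage is included in $gW$. So countably many left translates of $W$ cover $G$. By Theorem~5, $W^{128}$ is a neighborhood of the identity, and $\pi$ maps it into $V$. Thus $\pi$ is continuous. Part (2) follows from (1), since a continuous isomorphism between Polish groups is a homeomorphism. \qed

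\bigskip

{\bf \S6.\@ Some Further Remarks.} The only features of the language $\LL$ that we used are that it is finite, that it includes the language of arithmetic, and that induction holds for all of its formulas. The same proofs therefore apply to expansions by inductive predicates, such as inductive satisfaction classes.

\bigskip

{\sc Theorem 6.1}: {\em Theorems~$4$, $5$ and $7$ and Corollary~$6$ hold for every countable, recursively saturated structure for a finite language that expands a model of $\pa$ and satisfies the induction scheme for its whole language.} \qed

\bigskip

Models of set theory also have enough coding for the choice of anchors in Lemma~4.1. However, Lemma~3.2 depends on the existence of definable branches through definable trees (Lemma~1.4), so our proof does not answer the following question.

\bigskip

{\it Question} 6.2: Does every countable, recursively saturated model of {\sf ZFC} have the small index property?

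\bigskip

Theorem~4 removes the hypothesis of strength from Theorem~3 when $I$ is the standard cut. We have not treated other cuts.

\bigskip

{\it Question} 6.3: Does the conclusion of Theorem~3 hold for every cut $I$?

\end{document}
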